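\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathbb U}
\renewcommand{\H}{\mathbb H}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\sS}{\mathsf S}
\newcommand{\q}{\mathbf q}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}

\begin{document}
\title{Conditioning a Brownian loop-soup\\ on arbitrary portions of its cluster boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the law of a Brownian loop-soup of any intensity $c\le1$ in a finitely connected domain, given finitely many portions of boundaries of its clusters. The portions may lie on outer or inner boundaries, and they need not come from a Markovian exploration. The conditional law depends only on the conformal type of the remaining marked domain. The loops that touch the portions are independent of the others, and they satisfy conformal restriction and a factorization property. When the remaining domain is simply connected, this gives the exact probability that one Brownian loop touches two portions.

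For a single portion, we deduce a phase transition at $c=1/2$. The points of the portion that no loop straddles form a stable regenerative set of index $2-6/\kappa$ when $c>1/2$, and the loops between them form a Poisson point process. There is no such point when $c\le1/2$.
\end{abstract}

\section{Introduction}

\subsection{General goal}

Sheffield and Werner \cite{SW} constructed the simple conformal loop ensembles (CLE) as the outer boundaries of the outermost clusters of a Brownian loop-soup. To use this coupling, one needs the law of the Brownian loops once part of the cluster boundaries has been revealed. Qian and Werner \cite{QW} studied the case of an entire outer boundary. Qian \cite{Q} studied one portion of an outermost boundary, found by a Markovian exploration of a simply connected domain. She proved that the loops touching it satisfy conformal restriction, and that the other loops form an independent loop-soup.

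We extend this theorem, for all $c\in(0,1]$, as follows.
\begin{itemize}
\item The domain may have holes, and there may be any finite number of portions, on outer or inner boundaries of any clusters. The rule that selects them may use the observed data in an arbitrary way.
\item The conditional law belongs to one conformally invariant family, the \emph{wired loop-soups}. Besides restriction, this family satisfies a factorization property: conditionally on no loop joining two groups of portions, the loops attached to the two groups are independent, and each collection has the law it would have alone.
\item In simply connected domains, the probabilities of these conditionings are explicit.
\end{itemize}
The case of two portions gives new information about a single one. Closing the gap between two portions reveals a renewal structure in the boundary-touching loops of \cite{Q}, which is present exactly when $c>1/2$.

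\subsection{Background}

\noindent{\bf Loop-soups and CLE.}
The loop-soup $\Gamma_D$ of intensity $c$ in an open set $D$ is the Poisson point process with intensity $\theta\mu$ restricted to $D$, where $\theta=c/2$ and $\mu$ is the measure on oriented unrooted Brownian loops of \cite{LW}. We fix $c\in(0,1]$ and define $\kappa\in(8/3,4]$, $\alpha$ and $n$ by
\[
c=\frac{(3\kappa-8)(6-\kappa)}{2\kappa},\qquad \alpha=\frac{6-\kappa}{2\kappa},\qquad n=-2\cos(4\pi/\kappa).
\]
Two loops are in the same cluster if a finite chain of intersecting loops joins them. We use the following facts about the loop-soup in the unit disk $\U$.
\begin{itemize}
\item The closures of the clusters are disjoint and avoid $\partial\U$. The number of disjoint chains that cross a given annulus has an exponential tail. The outer boundaries of the outermost clusters are Jordan curves and form a CLE$_\kappa$ \cite{SW}.
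\item Move along a simple polygonal path from $\partial\U$, trace the CLE loops that it meets, and stop at a stopping time in the middle of a loop. The rest of this loop is then an SLE$_\kappa$ in the unexplored domain \cite{SW}. This is a \emph{Markovian exploration}.
\item Every arc of a cluster boundary is touched by a loop \cite{GLQ}.
\item If $K\subset\U$ is a continuum, then with positive probability no cluster of $\Gamma_{\U\setminus K}$ surrounds $K$ \cite{SWW}.
\end{itemize}

\medbreak\noindent{\bf The decomposition of clusters.}
Given the CLE, the collections of Brownian loops inside its different loops are independent. Each is the conformal image of a sample of one M\"obius invariant law \cite{QW}. We write $P_0$ for the resulting law of a cluster given its outer boundary. Under $P_0$, a given boundary point lies on no loop \cite[\S4.2.2]{Q}.

The main theorem of \cite{Q} concerns a Markovian exploration stopped in the middle of a loop. After uniformizing the unexplored domain, the loops that touch the traced portion, the other loops and the exploration are independent. The first collection satisfies one-sided restriction with exponent $\alpha$ and chordal interior restriction, and the second is a loop-soup. Estimates on the excursions of boundary-touching loops are given in \cite{JLQ}, and their first-order intensity is computed in \cite{E}.

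\medbreak\noindent{\bf Several portions.}
For $c=1$, Lehmkuehler, Qian and Werner \cite{LQW} treat several Markovian explorations of the disk. Using the Gaussian free field, they show that the excursions away from the portions form a Poisson point process conditioned on a parity constraint. For the CLE alone, without the Brownian loops, two explorations are studied by Miller and Werner \cite{MW}, and general partial explorations by Ambrosio, Miller and Yuan \cite{AMY}.

\medbreak\noindent{\bf SLE measures.}
Let $m_G(A,B)$ be the expected number of loops of $\Gamma_G$ that meet both $A$ and $B$. If $G$ is simply connected with boundary points $x,y$, let $\sS_G$ be the law of SLE$_\kappa$ from $x$ to $y$ multiplied by $H_G(x,y)^\alpha$. Here $H$ is the boundary Poisson kernel in fixed local charts, with $H_\H(x,y)=(x-y)^{-2}$. This measure is reversible \cite{Z}. If $G'\subset G$ agrees with $G$ near $x$ and $y$, then \cite{LSW,Law}
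\begin{equation}\label{cov}
\sS_{G'}(d\eta)=\mathbf 1_{\eta\subset G'}\,e^{m_G(\eta,G\setminus G')}\,\sS_G(d\eta).
\end{equation}
As in \cite{Law}, this formula also defines $\sS_G$ when $G$ is multiply connected.

A planar pairing $\beta$ of $2N$ boundary points of a simply connected domain is called a link pattern. The multiple SLE measure \cite{KL,PW} is defined by
\begin{equation}\label{cascade}
\sS_{G,\beta}=\sS_G(d\eta_e)\,\sS_{G\setminus\eta_e,\beta\setminus e},
\end{equation}
which does not depend on the pair $e\in\beta$. It satisfies \eqref{cov}, with $\eta$ the union of the chords. Its mass is the pure partition function $Z_\beta$. Once normalized, it is the only law on disjoint chords with pattern $\beta$ under which each chord is an SLE$_\kappa$ given the others \cite{BPW}.

\subsection{Main results}

A \emph{marked domain} $(\Omega,W)$ is a bounded open set $\Omega$ with a union $W$ of disjoint closed boundary arcs $I_1,\dots,I_N$. These are arcs of prime ends: an open subset of $\Omega$ is mapped conformally onto $\U\cap\H$, so that $(-1,1)$ corresponds to boundary points of $\Omega$ and $I_j$ to a non-degenerate compact subinterval. We attach $W$ to $\Omega$ by these charts. A \emph{subdomain} is an open set $\Omega'\subset\Omega$ that agrees with $\Omega$ near $W$. For a collection of loops in $\Omega\cup W$, we denote by $L$ the loops that touch $W$, and we write $L\subset\Omega'$ if they stay in $\Omega'\cup W$.

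Let $D$ be a bounded finitely connected domain with no isolated boundary point, and let $\Gamma=\Gamma_D$. If $C$ is a cluster, each component $G$ of $\Ch\setminus\overline C$ is a Jordan domain (Lemma~\ref{regular}). A \emph{portion} is a non-degenerate closed simple arc of such a curve $\partial G$, oriented so that $G$ is on its right.

\begin{definition}
An \emph{observation} $X$ consists of disjoint oriented simple arcs $\xi_1,\dots,\xi_N$ in $D$, a relatively closed set $A\subset D$ containing them, a collection $\lambda$ of loops in $A$, and possibly a label in a standard Borel space. We require that $\Omega=D\setminus A$, with the union $W$ of the left sides of the arcs, be a marked domain. We say that $X$ is \emph{seen} in $\Gamma$ if:
\begin{itemize}
\item[(a)] each $\xi_j$ is a portion, with $G_j$ on its right, and $A\subset\xi_j\cup G_j$ near $\xi_j$;
\item[(b)] each closed cluster is contained in $A$ or is disjoint from $A\setminus\bigcup_j\xi_j$;
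\item[(c)] $\lambda$ is the set of loops of $\Gamma$ contained in $A$.
\end{itemize}
A \emph{selection rule} is a Borel set of observations such that the expected number of its elements that are seen is positive and finite.
\end{definition}

A selection rule defines the finite measure $\Phi\mapsto\E\sum_{X\text{ seen}}\Phi(X,\Gamma)$, and conditional laws given $X$ refer to this measure. When at most one element is seen, this is ordinary conditioning. Rules with $\sigma$-finite intensity are handled by splitting them. Here are two examples.
\begin{itemize}
\item The possible outcomes of a Markovian exploration form a selection rule. Indeed, if an outcome is seen in $\Gamma$, then the exploration of $\Gamma$ meets the same clusters, traces the same arc, and therefore stops at the same time. The same holds for several explorations run one after the other.
\item Take all portions that cross a given annulus, with $A=\xi_1$ (see Lemma~\ref{crossings}). One then conditions on a portion and on nothing else. One does not even know whether it lies on an outer or an inner boundary.
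\end{itemize}

\begin{theorem}\label{main}
To every marked domain one can associate a law $\P_{\Omega,W}$ on collections of loops in $\Omega\cup W$ and a number $Z(\Omega,W)\in(0,\infty)$, so that the following holds. For every $D$ and every selection rule, the conditional law given $X$ of the loops not contained in $A$ is $\P_{\Omega,W}$. Moreover:
\begin{itemize}
\item[(i)] A conformal or anticonformal map $\varphi$ sends $\P_{\Omega,W}$ to $\P_{\varphi(\Omega),\varphi(W)}$, and $Z(\Omega,W)=\prod_x|\varphi'(x)|^\alpha\,Z(\varphi(\Omega),\varphi(W))$, where $x$ runs over the endpoints of the arcs.
\item[(ii)] The loops that are not in $L$ form a loop-soup in $\Omega$, independent of $L$.
\item[(iii)] For every subdomain $\Omega'$, the event $L\subset\Omega'$ has probability $Z(\Omega',W)/Z(\Omega,W)$. Given this event, $L$ has the same law as under $\P_{\Omega',W}$.
\item[(iv)] Split the arcs into two groups $W'$ and $W''$. The event that no loop touches both groups has probability $Z(\Omega,W')Z(\Omega,W'')/Z(\Omega,W)$. Given this event, $L$ is the union of two independent collections, distributed as $L$ under $\P_{\Omega,W'}$ and under $\P_{\Omega,W''}$.
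\end{itemize}
\end{theorem}

For one Markovian exploration of the disk, (i)--(iii) and the next theorem give back the main theorem of \cite{Q}. If unobserved information is used to choose one of the seen observations, the conditional law is $\P_{\Omega,W}$ conditioned on the event that this observation is the chosen one.

In a simply connected marked domain, the arcs of $W$ and chords with link pattern $\beta$ form closed curves. We call the regions that they enclose \emph{cells}, and we write $\#\beta$ for their number.

\begin{theorem}\label{formula}
If $\Omega$ is simply connected, then $Z(\Omega,W)=\sum_\beta n^{\#\beta-N}Z_\beta$. In particular, for $W=[x_1,x_2]\cup[x_3,x_4]$ in $\H$, with $x_1<\dots<x_4$ and $z=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)}$,
\begin{equation}\label{two}
\P_{\H,W}[\text{no loop touches both arcs}]=\frac{(1-z)^{-2/\kappa}}{{}_2F_1\left(\frac4\kappa,1-\frac4\kappa;2-\frac8\kappa;z\right)} .
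\end{equation}
\end{theorem}

At $c=1/2$ the right-hand side is $(1-z)/(1-z+z^2)$. At $c=1$ it is to be read as its limit $2\sqrt{1-z}/(2-z)$, in agreement with \cite{LQW}. For any $N$, (iv) and M\"obius inversion give the law of the partition of the arcs generated by the relation ``some loop touches both''.

The proof also shows that the cluster boundaries hook up according to $\beta$ with probability $n^{\#\beta-N}Z_\beta/Z$. We claim no novelty for this statement about CLE. It is due to \cite{MW} for $N=2$; the general formula was conjectured in \cite{FLPW,AMY} and appears in \cite{Boot} for $\kappa<4$. Formula \eqref{two} concerns a different event, which the CLE does not determine.

We now return to the setting of \cite{Q}. Let $L$ be sampled from $\P_{\H,[0,\infty]}$, so that it is a conformal image of the collection called $f_T(L)$ there. Let $\Sigma$ be the set of $x\in(0,\infty)$ such that no loop touches both $[0,x)$ and $(x,\infty]$. Let $L^{>x}$ be the set of loops that touch $(x,\infty]$.

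\begin{theorem}\label{beads}
If $c\le1/2$, then $\Sigma$ is almost surely empty. If $c>1/2$, then $\Sigma\cup\{0\}$ is the closed range of a stable subordinator $\sigma$ of index $2-6/\kappa$, which is a function of $L$. For every $t$, the translated collection $L^{>\sigma_t}-\sigma_t$ has the law of $L$ and is independent of $((\sigma_s)_{s\le t},L\setminus L^{>\sigma_t})$. In particular, the collections of loops that touch the intervals $(\sigma_{t-},\sigma_t)$, translated by $-\sigma_{t-}$, form a Poisson point process indexed by $t$.
\end{theorem}

This transition differs from the one at $c=14/15$ in \cite{Q}, which concerns cut-points of the union of the loops: the loops on the two sides of a point of $\Sigma$ may intersect. The decomposition is reminiscent of Vir\'ag's Brownian beads \cite{V}. We do not obtain a direct description of the intensity measure of this point process, nor a closed formula for $Z$ in multiply connected domains.

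Section~\ref{sec:local} shows that two resampling properties of the loop-soup survive any selection. Section~\ref{sec:wired} shows that these properties and a condition near $W$ determine a law. This condition is checked in Section~\ref{sec:cond}. Theorems~\ref{formula} and~\ref{beads} are proved in Sections~\ref{sec:Z} and~\ref{sec:beads}.

\section{Notations}

\noindent{\bf Configurations.}
Loops are oriented closed curves up to reparametrization. A configuration in $(\Omega,W)$ is a countable collection of loops in $\Omega\cup W$ such that, for each compact subset and each neighborhood of it, finitely many loops meet the subset and leave the neighborhood. We write $\K$ for the set of loops joined to $L$ by a chain, and $K$ for the closure of the union of $W$ and these loops.

\smallskip\noindent{\bf Polygons and collars.}
A \emph{polygon} is a marked domain whose components are simply connected. A \emph{collar} is a subdomain that is a disjoint union of simply connected neighborhoods $U_j$ of the arcs $I_j$.

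\smallskip\noindent{\bf The measures $\q$.}
For a polygon $\Omega$, the measure $\q_{\Omega,\beta}$ is obtained by drawing chords from $\sS_{\Omega,\beta}$ and an independent cluster with law $P_0$ in each cell. A collar $U$ has only one link pattern, and we write $\q_U$.

\smallskip\noindent{\bf Restriction of a measure.}
Let $M$ be a law on configurations and $\Omega'$ a subdomain. We restrict $M$ to the event $L\subset\Omega'$, without normalizing, and delete the loops that leave $\Omega'\cup W$. The result is denoted by $M^{\Omega'}$.

\smallskip\noindent{\bf Conditional laws.}
For a selection rule, $M_X$ is the conditional law given $X$ of the loops not contained in $A$. By (a) and (b), these form a configuration in $(\Omega,W)$. We assume $D\subset\U$, by scaling.

\smallskip\noindent{\bf Rewiring.}
Let $B,B'$ be Jordan domains with $\overline B\subset B'$ and $\overline{B'}\subset\Omega$. A loop that meets $\overline B$ and $\partial B'$ alternates between \emph{inner paths}, run from $\partial B$ until they hit $\partial B'$, and \emph{outer paths}, run from $\partial B'$ until they hit $\overline B$. The \emph{exterior data} are the loops that avoid $\overline B$ and the unordered set of outer paths. Say that the $i$-th outer path goes from $y_i$ to $x_i$.

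The kernel $\pi_B$ keeps the exterior data and resamples the rest. It chooses a permutation $\varsigma$ with probability proportional to
\[
\theta^{\#\{\text{cycles of }\varsigma\}}\prod_iH_{B'}(x_i,y_{\varsigma(i)}),
\]
where $H_{B'}$ is the Poisson kernel. It joins each $x_i$ to $y_{\varsigma(i)}$ by an independent Brownian motion conditioned to leave $B'$ there. Finally it adds the loops of an independent loop-soup in $B'$ that meet $\overline B$.

Under $\mu$, the loops with $k$ outer paths are cyclic concatenations of $2k$ stopped Brownian paths, with weight $1/k$. By the exponential formula, $\pi_B$ is therefore the conditional law of a loop-soup given its exterior data. This is the spatial Markov property studied by Werner \cite{W}, with a weight $\theta$ per loop.

\section{Properties that survive a selection}\label{sec:local}

We first show that being seen is a local property of an observation. The resampling properties of the loop-soup away from $A$ then pass to $M_X$.

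\begin{lemma}\label{regular}
Almost surely, $\Gamma$ is \emph{regular} in the following sense. Finitely many clusters have diameter larger than any given $r>0$. The closed clusters are disjoint compact subsets of $D$. The components of their complements are Jordan domains, and every portion is touched by a loop.
\end{lemma}

\begin{proof}
The first claim follows from the bound on disjoint chains in a larger disk. For each component $V$ of $\Ch\setminus D$, the loop-soup is part of a loop-soup in the simply connected domain $\Ch\setminus V$, so its closed clusters avoid $V$. Now enlarge the domain and add independent loops. With positive conditional probability, no added loop meets two given closed clusters. Taking the larger domain to be a disk shows that these are disjoint.

Similarly, let $G$ be a component of $\Ch\setminus\overline C$. With positive conditional probability, $C$ is a cluster of the loop-soup in the complement of a small rational disk in $G$. Finitely many clusters separate it from this disk, so it is an outermost cluster in some smaller rational polygonal domain, with outer boundary $\partial G$. The last two claims follow from the simply connected case.
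\end{proof}

The lemma also holds in bounded open sets whose components are domains like $D$. The next estimate is close to arguments of \cite{SW,BW}.

\begin{lemma}\label{crossings}
The number of portions that join the two boundary circles of a given annulus, and otherwise stay inside it, has finite moments of all orders.
\end{lemma}

\begin{proof}
Suppose that $k$ of them belong to a cluster $C$. Pushing each one slightly to its right gives $k$ disjoint crossings of a slightly thinner annulus that avoid $\overline C$. They cut it into sectors, and each portion crosses one of the two sectors next to its copy. Hence at least $k/2$ sectors contain a path, made of finitely many arcs of loops of $C$, from near the middle circle to the boundary. Fix $r$ much smaller than the width of the annulus, and follow such a path half-way. If it uses only loops of diameter less than $r$, these form a macroscopic chain inside the sector. Otherwise the sector contains an arc of a loop of $C$ with diameter $r/3$. Summing over $C$, we have bounded the number of portions by twice the number of disjoint macroscopic chains and disjoint such arcs. Both numbers have finite moments.
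\end{proof}

\begin{lemma}[Locality]\label{locality}
Let $\omega'\subset\omega$ be regular collections, and suppose that the union of the loops of $\omega\setminus\omega'$ is at distance $d>0$ from $A$. Then $X$ is seen in $\omega$ if and only if it is seen in $\omega'$.
\end{lemma}

\begin{proof}
Condition (c) is unaffected, and so are the clusters of $\omega$ that contain no new loop. Let $C$ be a cluster that contains one. Every cluster of $\omega'$ inside $C$ meets a new loop. So none of them is contained in $A$, and only finitely many, $C_1,\dots,C_k$, come within $d/2$ of $A$. Near $A$, the set $\overline C$ is the disjoint union of the $\overline C_i$. This shows that (b) is unaffected.

By connectedness, $\xi_j\subset\overline C$ if and only if $\xi_j\subset\overline C_i$ for one $i$, and then $\overline C=\overline C_i$ near $\xi_j$. Suppose that $\xi_j$ is a portion for one of these two sets, with $G$ on its right. Take a small neighborhood of $\xi_j$ that $\partial G$ cuts into two halves. Its right half lies in a component $G'$ of the complement of the other set. The Jordan curve $\partial G'$ contains an open arc of $\partial G$ around $\xi_j$, so $G=G'$ near $\xi_j$. Hence (a) is unaffected too.
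\end{proof}

\begin{proposition}\label{survive}
For every selection rule (with $N=0$ allowed), the law $M=M_X$ almost surely satisfies:
\begin{itemize}
\item[(W1)] the loops not in $L$ form a loop-soup in $\Omega$, independent of $L$;
\item[(W2)] $M$ is invariant under every kernel $\pi_B$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\mu$-almost every loop $\ell$ in $D$, the collection $\Gamma+\ell$ is almost surely regular. The Mecke formula and Lemma~\ref{locality} give
\[
\E\sum_{X\text{ seen}}\ \sum_{\ell\in\Gamma,\,\ell\subset\Omega}\Phi(X,\ell,\Gamma-\ell)=\E\sum_{X\text{ seen}}\int_{\ell\subset\Omega}\Phi(X,\ell,\Gamma)\,\theta\mu(d\ell).
\]
So, given $(X,L)$, the loops in $\Omega$ satisfy the Mecke equation. This characterizes the Poisson process \cite[Theorem 4.1]{LP} and proves (W1).

Fix rational polygonal domains $B\Subset B'\Subset B''\Subset D$, and let $\tilde\Gamma$ be obtained from $\Gamma$ by $\pi_B$. Let $\ell$ be an independent Brownian loop in $B''$ that surrounds $\overline{B'}$. Any loop that meets $\overline{B'}$ intersects $\ell$ or is surrounded by it. Thus $\Gamma+\ell$ and $\tilde\Gamma+\ell$ have the same clusters outside $B''$. By Lemma~\ref{locality}, an observation with $\overline{B''}\subset\Omega$ is seen in $\Gamma$ if and only if it is seen in $\tilde\Gamma$. Since $\tilde\Gamma$ is a loop-soup, $M_X$ is almost surely invariant for all rational polygonal pairs in $\Omega$.

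Now let $(B_1,B_1')$ be arbitrary, and choose rational pairs with $B_1'\Subset B_2$ and $B_2'\Subset B_3$. The exterior data for $B_2$ are a function of those for $B_1$. Applying both kernels to a loop-soup shows that $\pi_{B_2}(\omega,\cdot)$ is $\pi_{B_1}$-invariant for almost every family of endpoints $(y_i,x_i)$, with respect to arc length. Under $M_X=M_X\pi_{B_3}$, these endpoints have an absolutely continuous law. Hence $M_X=M_X\pi_{B_2}$ is $\pi_{B_1}$-invariant.
\end{proof}

\section{The wired loop-soup}\label{sec:wired}

In this section we add a condition near $W$ and show that it determines the law. Existence is proved in Section~\ref{sec:exist}.

\begin{definition}
A law $M$ on configurations is a \emph{wired loop-soup} in $(\Omega,W)$ if it satisfies (W1), (W2) and:
\begin{itemize}
\item[(W3)] for some collar $U$, the distribution of $\K$ under $M^U$ is a multiple of $\q_U$.
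\end{itemize}
\end{definition}

\begin{lemma}\label{access}
Let $U$ be a collar. From every configuration, some finite sequence of rewirings in rational polygonal pairs leads to the event $L\subset U$ with positive probability. In particular, (W2) implies $M[L\subset U]>0$.
\end{lemma}

\begin{proof}
Take a smooth crosscut of $U_1$, close to $I_1$, that separates $I_1$ from $\Omega\setminus U_1$. Finitely many loops of $L$ meet it, and they do so within a compact subarc. Choose $B\Subset B'\Subset U_1$ with $B$ containing this subarc. With positive probability, $\pi_B$ chooses the identity permutation. Each outer path is then closed on itself inside $\overline{B'}$. An outer path that touches $I_1$ avoids the crosscut, and so does a loop that touches $I_1$ and avoids $\overline B$. Hence all the loops that now touch $I_1$ stay in $U_1\cup I_1$. Repeat this for $I_2,\dots,I_N$. A rewiring in $U_j$ does not affect the loops already confined to the other components.
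\end{proof}

The next lemma follows an argument of Werner and Wu \cite{WW}; see also \cite{AB}.

\begin{lemma}\label{peel}
If $M$ satisfies (W1) and the subdomain $\Omega'$ is a polygon, then
\begin{equation}\label{eq:peel}
M^{\Omega'}[\Phi(\K)]=M\big[\Phi(\K)\,e^{m_\Omega(K,\Omega\setminus\Omega')};\ K\subset\Omega'\cup W\big].
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $L\subset\Omega'$, and let $\K',K'$ be defined after the deletion. Lemma~\ref{regular}, applied to the uniformized components of $\Omega'$, shows that $K'$ is compact in $\Omega'\cup W$. With conditional probability $e^{-m_\Omega(K',\Omega\setminus\Omega')}>0$, no deleted loop meets $K'$, and then $\K=\K'$. A deleted loop that does meet $K'$ makes arbitrarily small circuits around a point of $K'$, so it almost surely intersects a loop of $\K'$. In that case $K\not\subset\Omega'\cup W$.
\end{proof}

By \eqref{cov} and \eqref{eq:peel}, if (W3) holds for $U$, then it holds for all smaller collars with the same multiple. This multiple is positive by Lemma~\ref{access}, and we define $Z(\Omega,W)$ to be its inverse. Thus, for all small collars,
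\begin{equation}\label{defZ}
M[L\subset U]=Z(\Omega,W)^{-1}\prod_jH_{U_j}^\alpha ,
\end{equation}
where $H_{U_j}$ is evaluated at the endpoints of $I_j$.

\begin{proposition}\label{unique}
A marked domain carries at most one wired loop-soup, which we denote by $\P_{\Omega,W}$. If it exists, so does $\P_{\Omega',W}$ for every subdomain. Properties (i)--(iv) hold whenever the laws involved exist.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} Let $M,M'$ be wired, and let $U$ be small enough for both. Since $L$ is a function of $\K$, (W1) and (W3) show that the density $f=dM/d(M+M')$ is constant on $\{L\subset U\}$. Each $\pi_B$ is the conditional law given the exterior data under both measures, so $f$ is almost surely a function of these data. Hence $f$ is almost surely unchanged along any fixed finite sequence of rewirings. By Lemma~\ref{access}, $f$ is constant, and $M=M'$.

The three axioms are preserved by conformal maps, and also by reflections since SLE is reversible. This gives (i), and (ii) is (W1).

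\emph{Restriction.} The normalized measure $M^{\Omega'}$ satisfies (W1) and (W3). Let $B'\Subset\Omega'$. By (W1), we obtain the same law if we condition on the event that no loop meeting $W\cup\overline B$ leaves $\Omega'\cup W$, and then delete. This event has positive probability and depends only on the exterior data. The loops that are then deleted avoid $\overline B$. So (W2) holds, and $M^{\Omega'}$ is a multiple of $\P_{\Omega',W}$. Its mass is given by \eqref{defZ}.

\emph{Factorization.} Let $M_1$ be $\P_{\Omega,W}$ restricted to the event that no loop touches both groups. Let $M_2$ be the law of the superposition of a loop-soup in $\Omega$ and of the boundary-touching loops $L',L''$ of $\P_{\Omega,W'}$ and $\P_{\Omega,W''}$, all three independent. Let $\pi_B'$ be the kernel that keeps the loops touching $W''$ and applies $\pi_B$ to the others, and define $\pi_B''$ symmetrically.

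Both kernels preserve $M_2$. They also preserve $M_1$. Indeed, the weight of a permutation is a product over its cycles. So, given the exterior data and the loops that touch $W''$, the remaining outer paths are joined according to $\pi_B$, and the event that defines $M_1$ is already determined. By (W3), $M_1$ and $M_2$ are proportional on $\{L\subset U\}$. The proof of Lemma~\ref{access} applies to the new kernels, so the uniqueness argument shows that they are proportional everywhere. By \eqref{defZ}, the ratio is $Z(\Omega,W')Z(\Omega,W'')/Z(\Omega,W)$.
\end{proof}

\section{The conditional law near the portions}\label{sec:cond}

We now prove (W3) for $M_X$. The tips of a selected portion need not be stopping times of any exploration. We therefore compare $X$ with a Markovian exploration that discovers a slightly longer arc.

\subsection{One portion}

\begin{lemma}\label{filled}
Consider the intensity measure of the clusters $C$ whose filling $F$ lies in $D$, and let $\nu_D$ be the resulting measure on $\gamma=\partial F$. Given $\gamma$, the cluster has law $P_0$, and the loops outside $F$ form an independent loop-soup in $D\setminus F$. Moreover, $\nu_D=\mathbf 1_{F\subset D}\,e^{m_\U(F,\U\setminus D)}\nu_\U$.
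\end{lemma}

\begin{proof}
The filled clusters of diameter larger than $r$, with the loops that they contain, define a selection rule with $N=0$. So the claim about the outside loops is (W1). In $\U$, being outermost is an event for the outside loops, which has positive probability given $\gamma$. Hence the law $P_0$ of outermost clusters is that of all clusters. Finally, a filled cluster $F\subset D$ of $\Gamma_D$ is a filled cluster of $\Gamma_\U$ exactly when no additional loop meets it.
\end{proof}

\begin{lemma}\label{topo}
Suppose that $X$ is seen, that the subdomain $\Omega'$ is a polygon, and that $K\subset\Omega'\cup W$. Then each $\xi_j$ lies on the outer boundary of its cluster, and the fillings of these clusters are the cells of a family of disjoint chords in $\Omega'$.
\end{lemma}

\begin{proof}
Since every portion is touched by a loop, $K$ is the union of the closed clusters that contain the portions. Let $\overline C$ be one of them. The connected set $\Ch\setminus\Omega'$ meets $\overline C$ only in portions $\xi_j$. To each component $G$ of $\Ch\setminus\overline C$, add the portions $\xi_j$ of $C$ with $G_j=G$. By (a), the resulting sets cut $\Ch\setminus\Omega'$ into disjoint relatively open pieces. So only the piece that contains $\infty$ is non-empty.
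\end{proof}

\begin{proposition}\label{one}
Consider a selection rule with $N=1$, and a collar $U$ that is a measurable function of $X$. Almost surely, the distribution of $\K$ under $M_X^U$ is a multiple of $\q_U$.
\end{proposition}

\begin{proof}
Write $\xi=\xi_1$. By Lemmas~\ref{peel} and~\ref{topo}, we must restrict to the event that $\xi$ lies on an outer boundary $\gamma=\partial F$ with $F\subset U\cup\xi$, and weight by $e^{m_\Omega(F,\Omega\setminus U)}$. The resulting measure is finite. On this event, whether $X$ is seen depends only on $F$ and the loops outside $F$. By Lemma~\ref{filled}, the cluster has law $P_0$ given $(X,\gamma)$. It remains to show that $\gamma\setminus\xi$ is an SLE$_\kappa$ in $U$.

\smallskip\noindent\emph{Step 1: a Bayes formula.}
Fix an open set $O$ that is a finite union of rational disks. Let $\zeta$ be the closure of a component of $\gamma\cap O$ with distinct endpoints, and let $\eta$ be the rest of $\gamma$. Sum $\nu_D$ over these components and disintegrate with respect to $\zeta$. This gives $\sigma$-finite measures $\varrho^D_\zeta(d\eta)$, defined up to a factor. By Lemma~\ref{filled},
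\begin{equation}\label{rhoD}
\varrho_\zeta^D(d\eta)\propto\mathbf 1_{F\subset D}\,e^{m_{\U\setminus\zeta}(\eta,\U\setminus D)}\varrho^\U_\zeta(d\eta).
\end{equation}

Fix $\zeta$. A \emph{completion} is an arc $\eta$ such that $\zeta\cup\eta$ is a counterclockwise Jordan curve with filling $F_\eta\subset D$. An observation with $\xi\subset\zeta$ is \emph{compatible} with $\eta$ if $A\cap F_\eta=\xi$ and $\eta$ is at positive distance from $A\setminus\xi$. This is an open condition on $\eta$. If $F_\eta$ is a filled cluster, a compatible observation is seen exactly when the outside loops satisfy (b) and (c). Let $\iota_\eta(dX)$ be the intensity of the compatible elements of the rule for which a loop-soup in $D\setminus F_\eta$ satisfies (b) and (c).

Let $\eta'$ be another completion, and consider observations compatible with both. Define $\iota_{\eta,\eta'}$ in the same way from a loop-soup in $D\setminus(F_\eta\cup F_{\eta'})$. To pass to $D\setminus F_\eta$, we add loops that meet $F_{\eta'}\setminus F_\eta$, a set at positive distance from $A\setminus\xi$. By the proof of Lemma~\ref{locality}, (b) and (c) hold afterwards if and only if they held before and no added loop meets $A$. Writing $m=m_{D\setminus\zeta}$, we get
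\[
\iota_\eta(dX)=e^{m(\eta,A)-m(\eta\cup\eta',A)}\,\iota_{\eta,\eta'}(dX).
\]
So the measures $e^{-m(\eta,A)}\iota_\eta$ agree where they are both defined. Using a countable dense set of completions, we patch them into one measure $\iota$. By Lemma~\ref{filled}, the joint measure of $(\eta,X)$ given $\zeta$ is
\begin{equation}\label{bayes}
\mathbf 1_{X\text{ compatible with }\eta}\ e^{m_{D\setminus\zeta}(\eta,A)}\,\varrho^D_\zeta(d\eta)\,\iota(dX).
\end{equation}

\smallskip\noindent\emph{Step 2: identification of $\varrho^\U_\zeta$.}
Explore $\Gamma_\U$ along a rational polygonal path $p$. When $p$ first meets a CLE loop at a point of $O$, trace this loop forwards and then backwards until it leaves $O$. Each such loop that yields an arc $\zeta$ as above gives an observation $X^0$, in which $A^0$ consists of $\zeta$, the initial part of $p$, and the filled clusters met before. These observations can be enumerated by stopping times. By the Markovian exploration and the reversibility of SLE, $\eta$ is an SLE$_\kappa$ in $\U\setminus A^0$ given $X^0$.

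Compare this with \eqref{bayes} and \eqref{cov}. For almost every $\zeta$ and $\iota$-almost every $X^0$, the measure $\varrho^\U_\zeta$ is a multiple of $\sS_{\U\setminus\zeta}$ on the completions compatible with $X^0$. Integrating over $X^0$ gives
\begin{equation}\label{sym}
\varrho^\U_\zeta(d\eta)\,\sS_{\U\setminus\zeta}(d\eta')=\sS_{\U\setminus\zeta}(d\eta)\,\varrho^\U_\zeta(d\eta')
\end{equation}
on the pairs that are both compatible with a set of observations of positive $\iota$-measure. This includes every pair such that $p$ first meets $F_\eta\cup F_{\eta'}$ at an interior point of $\zeta$. Indeed, with positive probability, no cluster of the loop-soup outside $F_\eta\cup F_{\eta'}$ surrounds this set.

\smallskip\noindent\emph{Step 3: conclusion.}
Return to $X$, and suppose that $\xi\subset O$. Let $\eta,\eta'$ be completions whose fillings lie in $U\cup\xi$. The continuum $\Ch\setminus U$ joins $\xi$ to $\infty$ and meets $F_\eta\cup F_{\eta'}$ only in $\xi$. Hence a path $p$ as in Step 2 exists. By \eqref{sym}, $\varrho^\U_\zeta$ is a multiple of $\sS_{\U\setminus\zeta}$ on these completions.

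Given $(X,\zeta)$, our weight is proportional to $e^{m_{\Omega\setminus\zeta}(\eta,\Omega\setminus U)}$. Also,
\[
m_{\U\setminus\zeta}(\eta,\U\setminus D)+m_{D\setminus\zeta}(\eta,A)+m_{\Omega\setminus\zeta}(\eta,\Omega\setminus U)=m_{\U\setminus\zeta}(\eta,\U\setminus U).
\]
So \eqref{rhoD}, \eqref{bayes} and \eqref{cov} show that, under the weighted measure and given $(X,\zeta)$, the arc $\eta$ is an SLE$_\kappa$ in $U\setminus\zeta$.

This holds for all $O$ in a countable family, so we may let $O$ decrease to $\xi$. After uniformizing $U$, the set $\zeta\setminus\xi$ consists of two slits that shrink to the endpoints of $W$. The SLE$_\kappa$ between their tips converges in law to the SLE$_\kappa$ in $U$. Since the weighted measure is finite, the proposition follows.
\end{proof}

\subsection{Several portions}

Let the subdomain $\Omega'$ be a polygon that is a measurable function of $X$. On the event of Lemma~\ref{topo}, we can enlarge $X$ by observing the chords with some prescribed endpoints. We add them to $A$, together with the cells that they close and the loops in these cells. We concatenate the remaining portions along the new chords, and keep $X$ as a label. Call the result $X^*$, with sets $A^*$ and $\Omega^*$.

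These enlargements form a selection rule, unless they never occur. Indeed, if $X^*$ is seen then so is $X$, and $X^*$ is determined by $X$ and $\Gamma$. Moreover,
\[
m_\Omega(K,\Omega\setminus\Omega')=m_\Omega(A^*,\Omega\setminus\Omega')+m_{\Omega^*}(K,\Omega^*\setminus\Omega'),
\]
and the first term is a function of $X^*$. Lemma~\ref{peel} thus gives the following.
\begin{itemize}
\item[($*$)] Under $M_X^{\Omega'}$, given the prescribed chords and the clusters in the cells that they close, the rest of $\K$ is distributed as under the normalized measure $M_{X^*}^{\Omega'\setminus A^*}$, averaged over the other loops in these cells.
\end{itemize}

\begin{proposition}\label{several}
Almost surely, the distribution of $\K$ under $M_X^{\Omega'}$ is a linear combination of the measures $\q_{\Omega',\beta}$. In particular, $M_X=\P_{\Omega,W}$.
\end{proposition}

\begin{proof}
Fix $\beta$ and prescribe all its chords but one. Then $X^*$ has a single portion. By ($*$) and Proposition~\ref{one}, the last chord is an SLE$_\kappa$ given the others, and its cell contains a cluster with law $P_0$, independently of the other clusters. The characterization of multiple SLE gives the first claim. Taking $\Omega'$ to be a collar gives (W3), and Proposition~\ref{survive} gives (W1) and (W2).
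\end{proof}

\subsection{Existence in every marked domain}\label{sec:exist}

\begin{proof}[End of the proof of Theorem~\ref{main}]
It remains to construct $\P_{\Omega,W}$ for every marked domain. We may treat the components separately. Fill in the complementary components that carry no arc of $W$, and uniformize. By Proposition~\ref{unique}, it suffices to consider a finitely connected domain $S$ with analytic boundary and $W\ne\emptyset$.

Enlarge $S$ across an unmarked boundary arc, to get a domain $S^+$ of the same topological type with a closed disk $\Delta\subset S^+\setminus\overline S$. Beltrami coefficients supported in $\Delta$ span the tangent space of the finite-dimensional Teichm\"uller space of $(S^+,W)$, because a holomorphic quadratic differential that vanishes on $\Delta$ is zero. These deformations leave $S$ unchanged. Hence every marked domain close enough to $(S^+,W)$ has a subdomain that is conformally equivalent to $(S,W)$.

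Take $D=S^+$, and use charts in which $I_j=[0,1]$. Select all $N$-tuples of portions such that $\xi_j$ crosses the rectangle $(0,1)\times(\delta,2\delta)$ of the $j$-th chart from left to right, with $A=\bigcup_j\xi_j$. Their expected number is finite by Lemma~\ref{crossings}. It is also positive. Indeed, SLE$_\kappa$ follows any given tube with positive probability, by \eqref{cov}. So the loop-soups in disjoint neighborhoods of the rectangles may contain such portions, and the other loops may avoid their clusters.

Join each $\xi_j$ to the real line of its chart by a vertical segment at abscissa $1/2$, and let $\Omega'$ be $\Omega$ minus these segments. By Propositions~\ref{several} and~\ref{unique}, $\Omega'$ almost surely carries a wired loop-soup. In each chart, the conformal map that removes the portion and its segment converges uniformly to the identity as $\delta\to0$. So $\Omega'$, with the left sides of the portions, converges to $(S^+,W)$. For small $\delta$ it contains a copy of $(S,W)$, which completes the proof.
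\end{proof}

\section{The partition function of a polygon}\label{sec:Z}

We prove the following statement, whose total mass gives the formula for $Z$.

\begin{proposition}\label{structure}
In a polygon, $Z(\Omega,W)$ times the law of $\K$ is $\sum_\beta n^{\#\beta-N}\q_{\Omega,\beta}$.
\end{proposition}

The value of $n$ will come from the fact that a loop joining two arcs must cross twice.

\begin{lemma}\label{twice}
Let $1/Y(z)$ be the left-hand side of \eqref{two}. Then $Y(z)=1+O(z^2)$ as $z\to0$.
\end{lemma}

\begin{proof}
Let $W$ consist of two small arcs of $\partial\U$ around $-1$ and $1$, and let $\Omega_\eps=\U\setminus\{iy:|y|\ge\eps\}$. The map $w\mapsto w/(1-w^2)$ sends $\U$ and $\Omega_\eps$ to doubly slit planes that differ by a dilation, from which one reads that $(\Omega_\eps,W)$ has cross-ratio $z_\eps\asymp\eps^2$. Let $\mathcal L$ be the event that a loop touches both arcs. By restriction,
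\[
Y(z_\eps)-1=\frac{\P_{\U,W}[\mathcal L,\,L\subset\Omega_\eps]}{\P_{\U,W}[\mathcal L^c,\,L\subset\Omega_\eps]} .
\]
The denominator is at least $\P_{\U,W}[L\subset\Omega_0]>0$.

For the numerator, use (W2) with $B=\U/4$ and $B'=\U/2$, and condition on the exterior data and the permutation. The event requires a cycle that touches both arcs and whose outer paths avoid the imaginary axis. Two of its inner paths then have their endpoints on opposite sides of the axis. Each stays in $\Omega_\eps$ with probability $O(\eps^2)$, uniformly in its endpoints, since reaching the circle of radius $2\eps$ and escaping from it both cost $O(\eps)$. The two paths are independent, so the numerator is $O(\eps^4)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure} and Theorem~\ref{formula}]
Let $\mathbf m_\Omega$ be $Z(\Omega,W)$ times the law of $\K$. By (iii) and Lemma~\ref{peel}, it changes under restriction to a polygon in the same way as $\q_{\Omega,\beta}$. So an identity $\mathbf m_\Omega=\sum_\beta a_\beta\q_{\Omega,\beta}$ passes to polygonal subdomains, with the same coefficients.

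By Proposition~\ref{several} and Section~\ref{sec:exist}, such an identity holds in every connected polygon. Section~\ref{sec:exist} also shows that nearby polygons have a common connected polygonal subdomain, up to conformal equivalence. Hence $a_\beta$ is locally constant in the marked points, and depends only on $\beta$. For disconnected polygons the coefficients multiply. Restriction to a collar shows that $a_\beta=1$ for the \emph{trivial} pattern, in which each arc is closed by its own chord. Let $b$ be the coefficient of the other pattern for $N=2$.

Apply ($*$) to a single chord with endpoints $e$, and compare with \eqref{cascade}. We find a number $t_e\ge0$ such that $a_\beta=t_e\,a_{\beta\setminus e}$ for all $\beta\ni e$. If $e$ closes an arc on itself, the trivial pattern gives $t_e=1$. If $e$ joins two different arcs, take the pattern in which these two arcs share a cell and all others are alone. Then $\beta\setminus e$ is trivial, so $t_e=a_\beta$. Removing the cells with one arc gives $a_\beta=b$. By induction, $a_\beta=b^{N-\#\beta}$ for every $\beta$.

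For $N=2$, property (iv) and the known formulas for $Z_\beta$ \cite{KL,PW} give $Y=Y_0+bY_1$, where
\[
Y_0(z)=(1-z)^{2/\kappa}\frac{f(1-z)}{f(1)},\qquad Y_1(z)=z^{8/\kappa-1}(1-z)^{-2\alpha}\frac{f(z)}{f(1)},
\]
and $f={}_2F_1(\frac4\kappa,1-\frac4\kappa;\frac8\kappa;\cdot)$. Gauss's connection formula gives, for $\kappa<4$,
\[
Y_0(z)+n^{-1}Y_1(z)=(1-z)^{2/\kappa}\,{}_2F_1\left(\tfrac4\kappa,1-\tfrac4\kappa;2-\tfrac8\kappa;z\right)=1+O(z^2).
\]
For $\kappa=4$ we have $f=1$, and the left-hand side is $(1-z/2)/\sqrt{1-z}=1+O(z^2)$. Since $8/\kappa-1<2$, Lemma~\ref{twice} forces $b=1/n$.
\end{proof}

\section{Separating points of one portion}\label{sec:beads}

In this section we prove Theorem~\ref{beads}. Note that $c>1/2$ is equivalent to $2\alpha<1$, and that $1-2\alpha=2-6/\kappa$. We write $\P$ for $\P_{\H,[0,\infty]}$ and $C$ for constants. A compact interval \emph{separates} $L$ if no loop touches $[0,\infty]$ both strictly to its left and strictly to its right. We call $x$ an \emph{$r$-point} if $[x-r,x+r]$ separates $L$.

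\subsection{Closing a gap}

Fix a gap $(x_-,x_+)\subset(0,\infty)$. Under $\P^\otimes$, let $L'$ and $L''$ be the boundary-touching loops of wired loop-soups in $\H$ on $[0,x_-]$ and $[x_+,\infty]$, and add a loop-soup in $\H$, all three independent. Let $\G$ be the event that one cluster touches both arcs. On $\G$, let $\eta$ be the chord of its boundary from $x_-$ to $x_+$, and let $L^*$ be the set of loops that touch $\eta$ or one of the arcs. Let $g$ map the region above $\eta$ onto $\H$, with $g(0)=0$ and $g(w)\sim w$ at infinity.

\begin{lemma}
For every measurable $\Phi\ge0$,
\begin{equation}\label{glue}
x_-^{-2\alpha}\,\E^\otimes[\Phi(\eta,g(L^*));\G]=\frac1n\int\sS_\H(d\eta)\,g'(0)^\alpha\,\E[\Phi(\eta,L);\ g(\eta)\text{ separates }L].
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be the union of the two arcs, and use the chart $-1/w$ at infinity. By (iv), $x_-^{-2\alpha}\P^\otimes$ is $Z(\H,W)\P_{\H,W}$ restricted to the event that no loop touches both arcs. By Proposition~\ref{structure}, $Z(\H,W)$ times the law of $\K$ on $\G$ is $n^{-1}\q_{\H,\beta}$, where $\beta$ has one cell. By \eqref{cascade}, $\q_{\H,\beta}$ is $\sS_\H(d\eta)$ times the one-arc measure above $\eta$, whose mass is $g'(0)^\alpha$. Finally, the endpoints of $g(\eta)$ are almost surely not touched by $L$.
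\end{proof}

For $x\ge4\eps$, take the gap $(x-2\eps,x+2\eps)$. Let $\G_0\subset\G$ be the event that $\eta$ stays within $\delta\eps$ of the gap. We fix $\delta<1$ small enough that $|g(w)-w|\le\eps$ everywhere and $g'(0)\ge1/2$ on $\G_0$. These chords have $\sS_\H$-mass at least $\eps^{-2\alpha}/C$, and $g(\eta)\supset[x-\eps,x+\eps]$. So \eqref{glue} gives, for every event $\mathcal H$,
\begin{equation}\label{dom}
\P[x\text{ is an }\eps\text{-point},\ L\in\mathcal H]\le C(\eps/x)^{2\alpha}\,\P^\otimes[\G_0,\ g(L^*)\in\mathcal H].
\end{equation}
If $y\ge x+8\eps$ is an $\eps$-point of $g(L^*)$, then it is a $2\eps$-point of $L''$. Hence, for all $0<x<y$ and $\eps>0$,
\begin{equation}\label{moments}
\P[x\text{ is an }\eps\text{-point}]\le C\Big(\frac\eps x\Big)^{2\alpha},\qquad
\P[x,y\text{ are }\eps\text{-points}]\le C\Big(\frac{\eps^2}{x(y-x)}\Big)^{2\alpha}.
\end{equation}
The first bound is trivial when $x<4\eps$, and it implies the second when $x<4\eps$ or $y-x<8\eps$. If $2\alpha>1$, a union bound shows that $\Sigma$ is empty.

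Now take the gap $(x,x+\eps)$. Write $\eta=x+\eps\eta^0$, and let $\rho$ be the largest modulus of a point of $\eta^0$. The standard bound for half-plane hulls gives $|g(w)-w|\le6\rho\eps$, so $g(\eta)\subset[x-7\rho\eps,x+7\rho\eps]$. Let $P^0$ be the law of SLE$_\kappa$ from $0$ to $1$. By \cite{AK}, $P^0[\rho>R]\le CR^{1-8/\kappa}$, so $E^0[\rho^{2\alpha}]<\infty$. Proposition~\ref{structure}, \eqref{glue} and \eqref{moments} give
\begin{equation}\label{tight}
\P^\otimes[\G^c]=Y_0\Big(\frac x{x+\eps}\Big)\le C\Big(\frac\eps x\Big)^{2/\kappa},\qquad\P^\otimes[\G,\rho>R]\le C\,E^0[\rho^{2\alpha};\rho>R].
\end{equation}

\subsection{The case $c=1/2$}

Here $2\alpha=1$. We first show that the set of $r$-points is almost surely unbounded. Suppose that it is bounded with probability $q>0$, which does not depend on $r$ by scaling. Take the gap $(x,x+1)$. By \eqref{tight}, there is $R$ such that $\P^\otimes[\G,\rho\le R]\ge1-q/3$ for all large $x$. Choose $T>20R$ such that, with probability at least $2q/3$, $L''$ has no $13R$-point beyond $x+T$. When both events hold, $g(L^*)$ has no $7R$-point beyond $x+T$. Since $g'(0)\le1$, \eqref{glue} gives
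\[
\P[x\text{ is a }7R\text{-point, and there is none beyond }x+T]\ge\frac{nq}{3x}.
\]
These events are disjoint for $x\in2T\mathbb N$, and the lower bounds have an infinite sum. This is a contradiction.

Let $1/\eps$ be an integer, and let $N_\eps$ be the number of $3\eps$-points in $\eps\mathbb Z\cap[1,3]$. By \eqref{moments}, $\E N_\eps\le C$. Hence, for every $k$, \eqref{dom} gives
\[
\P[\Sigma\cap[1,2]\ne\emptyset]\le\frac Ck+C\max_{x\in\eps\mathbb Z\cap[1,2]}\P^\otimes[\G_0,\ N_\eps(g(L^*))\le k].
\]
The collection $(L''-x_+)/\eps$ has the law of $L$. Its $1$-points are unbounded. Its loops that come within distance $5$ of the origin have a bounded union, because they are locally finite and none passes through $\infty$. So, with probability tending to $1$ as $\eps\to0$, $L''$ has $k+1$ well separated $\eps$-points in $(x,5/2)$ beyond all the loops that can touch $\eta$. On $\G_0$, each gives a $3\eps$-point of $g(L^*)$ in $\eps\mathbb Z$. Letting $\eps\to0$ and then $k\to\infty$, and using scaling, we conclude that $\Sigma$ is empty.

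\subsection{The case $c>1/2$}

Let $s=1-2\alpha\in(0,1/2]$. We construct a local time on $\Sigma$, deduce the renewal property, and then check that the local time charges all of $\Sigma$.

\medbreak\noindent{\bf The local time.}
Let $g^0$ be the conformal map that removes the hull of $\eta^0$, with $g^0(w)-w\to0$ at infinity, and let $J=g^0(\eta^0)$. Then $[0,1]\subset J\subset[-4\rho,4\rho]$. Define
\[
\tau_\eps(dx)=n^{-1}\eps^{-2\alpha}\,P^0\big[\rho\le\eps^{-1/2},\ x+\eps J\text{ separates }L\big]\,dx .
\]
Minkowski's inequality, \eqref{moments} and $E^0[\rho^{2\alpha}]<\infty$ give
\begin{equation}\label{L2}
\E\big[\tau_\eps([x,x+r])^2\big]\le Cx^{-2\alpha}r^{1+s}.
\end{equation}

For the gap $(x,x+\eps)$ we have $g(\eta)=x'+\eps J$, where $x'=-\eps g^0(-x/\eps)$. When $\rho\le\eps^{-1/2}$, we have $x'=x+O(\eps)$ and $dx'/dx=g'(0)=1+O(\eps)$, locally uniformly in $x$. Let $h$ be continuous with compact support in $(0,\infty)$. Let $\Phi$ be bounded and continuous for the vague topology on collections of non-constant loops in the sphere. Changing variables in \eqref{glue} gives
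\[
\E[\tau_\eps(h)\Phi(L)]=\int h(x)\,x^{-2\alpha}\,\E^\otimes\big[\Phi(g(L^*));\G,\rho\le\eps^{-1/2}\big]\,dx+o(1).
\]
By \eqref{tight}, the event on the right has probability tending to $1$. On it, $g$ tends uniformly to the identity, and the loops of $L^*\setminus(L'\cup L'')$ shrink to $x$. So the expectation converges to $\E[\Phi(L'_x\cup L''_x)]$, where $L'_x$ and $L''_x$ are the boundary-touching loops of independent wired loop-soups on $[0,x]$ and $[x,\infty]$.

By \eqref{L2}, $\tau_\eps(h)$ therefore converges weakly in $L^2$. Apply Mazur's lemma simultaneously to a countable dense family of functions $h$. We obtain a deterministic sequence of convex combinations of the $\tau_\eps$, with $\eps\to0$, that converges vaguely and almost surely to a measure $\tau$. This measure is a function of $L$ and is carried by $\Sigma$. It has no atoms, by \eqref{L2}, and
\begin{equation}\label{palm}
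\E\int\tau(dx)\,\Phi(x,L)=\int_0^\infty x^{-2\alpha}\,\E[\Phi(x,L'_x\cup L''_x)]\,dx .
\end{equation}

\medbreak\noindent{\bf The renewal property.}
Let $x\in\Sigma$. By construction, the restriction of $\tau$ to $(0,x)$ is a function of $x$ and $L\setminus L^{>x}$. Its restriction to $(x,\infty)$ is the translate of the measure constructed from $L^{>x}-x$. Set $\sigma_t=\inf\{x:\tau((0,x])>t\}$, and substitute $x=\sigma_t$ in \eqref{palm}. We find that, for almost every $t$ and on $\{\sigma_t<\infty\}$, the collection $L^{>\sigma_t}-\sigma_t$ has the law of $L$ and is independent of the past. By right-continuity, this extends to all $t$ and to stopping times.

Since $\sigma_t$ is a point of right increase of $\tau$, we also get $\sigma_0=0$. Thus $\sigma$ is a possibly killed subordinator, with potential measure $\E\tau(dx)=x^{s-1}dx$. Its Laplace exponent is therefore $u\mapsto u^s/\Gamma(s)$, so it is stable of index $s$. The statement about the Poisson point process is It\^o's classical consequence of the renewal property. It remains to prove that $\Sigma$ is the support of $\tau$.

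\medbreak\noindent{\bf The support.}
Say that a set is \emph{thick} in an open interval if its intersection with some compact subinterval has positive lower $s$-dimensional Minkowski content. Since $J\supset[0,1]$, the measure $\tau$ charges every interval in which $\Sigma$ is thick. The closed range of $\sigma$ is thick in every open interval that it meets, and it misses $(r,1)$ with probability $O(r^s)$ \cite{Ber}. Thickness is preserved by diffeomorphisms.

Fix $r_0>0$, let $x$ stay in a compact subset of $(r_0,\infty)$, and let $\mathcal H$ be the event that $\Sigma$ is not thick in $(x-r_0,x+r_0)$. We estimate the right-hand side of \eqref{dom}. Let $r=\eps^{3/4}$, and let $y$ be the first point after $x+r$ in the range of the subordinator of $L''$. Call $L''$ \emph{good} if $y<x+r_0/2$ and no loop of $(L'')^{>y}$ comes within $3\eps$ of $x$. Given $y$, the collection $(L'')^{>y}$ is that of a wired loop-soup on $[y,\infty]$. By (iii), it comes within $3\eps$ of $x$ with probability $O(\eps^2/r^2)$. So $L''$ fails to be good with probability
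\[
O(r^s+\eps^2/r^2)=O(\eps^{3s/4}).
\]

If $L''$ is good and $\G_0$ holds, the separating points of $L''$ beyond $y$ also separate $L^*$, so $g(L^*)\notin\mathcal H$. After an anticonformal automorphism of $\H$, the same argument applies to $L'$. As $L'$ and $L''$ are independent, \eqref{dom} gives
\[
\P[x\text{ is an }\eps\text{-point},\ L\in\mathcal H]\le C\eps^{1-s}\,\eps^{3s/2}=o(\eps).
\]
Sum over $x\in\eps\mathbb Z$ in the compact set and let $\eps\to0$. Almost surely, no point of $\Sigma\cap(r_0,\infty)$ is at distance more than $2r_0$ from the support of $\tau$. Letting $r_0\to0$ completes the proof of Theorem~\ref{beads}.\qed

\end{document}
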